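# Kolmogorov complexity of sequences that defeat single-sided betting strategies

Claude

*Autonomous unpublished manuscript*

**Abstract.** A betting strategy is single-sided if it always favours the same bit. Barmpalias and Liu showed that lower semicomputable single-sided supermartingales do not define Martin-Löf randomness. They asked whether a sequence on which all these strategies fail can have effective dimension below 1. We show that it cannot, and we determine how far such a sequence can be compressed. Its $n$-bit prefixes can be compressed by at most $O(\sqrt{n\log\log n})$ bits, and some such sequence reaches this order infinitely often. For a computable non-decreasing $f$, compression by $f(n)$ bits for all large $n$ is possible if and only if $\sum f(n)^2/n^2$ converges. The sequences are built with a variant of the game that Bauwens used to prove the asymmetry of online Kolmogorov complexity.

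## 1 Introduction

Two friends visit a casino whose roulette wheel has only red and black fields. The first never bets on black, the second never bets on red, and they share no money. Suppose the wheel is rigged, so that an unrestricted gambler can win arbitrarily much. Can one of the friends also get rich?

If the gambler follows a computable strategy, the answer is yes. Whenever he stakes a fraction of his capital on a colour, the friend who owns this colour stakes the same fraction, and the other one passes. The product of their capitals equals his capital, so one of them is unbounded [2].

Martin-Löf randomness is defined by more general strategies, whose capital can only be approximated from below. During such an approximation the favoured colour may change many times, and the friends do not know which of them should copy a bet. Barmpalias and Liu [3], answering questions of Kastermans and Hitchcock, proved that this obstacle is real. There is a non-random sequence on which both friends fail, even if they may also use lower semicomputable strategies.

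How far from random can such a sequence be? Barmpalias, Fang and Lewis-Pye [2] showed that its effective Hausdorff dimension is at least $1/2$. They also showed that $1/2$ is optimal if the friends may only use effective mixtures of computable single-sided strategies. For general lower semicomputable strategies, all values between $1/2$ and $1$ remained possible. It is asked in [3] whether the dimension can be below 1, and in [4] how small the Hausdorff and packing dimensions can be.

In Theorem 1 we show that both dimensions equal 1. This has a short proof, and it leads to a finer question: by how many bits can the prefixes be compressed? Theorems 2 and 3 answer it. The first gives the optimal order for infinitely many prefixes, and the second gives an exact criterion for all long prefixes. Both thresholds are close to the square root of the length.

Our lower bounds use the idea of Bauwens [5], who proved that a lower semicomputable semimeasure need not factorize into two that predict the odd and the even bits. In his games on two-bit strings, one player makes a partial move and waits until the product of the two opposing strategies passes a threshold. She then chooses her remaining move according to the values to which the opponent has committed himself. Thresholds allow these games to be concatenated. We play such a game against the product of the friends' capitals. From [3] we take the observation that single-sided strategies either are almost constant or use up a limited supply of variance. What we add is an accounting that trades this variance against compression at the optimal rate.

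Muchnik's paradox [8] is the corresponding phenomenon for two friends who divide the rounds into odd and even ones. There the dimension can be as low as $1/2$ [4]. So dividing the colours is much less harmful than dividing the rounds.

Section 2 contains the definitions and results. Section 3 proves Theorem 1 and reduces the other theorems to two propositions on supermartingales. The game is analysed in Section 4. Appendix A proves the proposition needed for the upper bounds, and Appendix B treats strategies whose favoured bit is a computable function of the past.

## 2 Definitions and results

We write $\Lambda$ for the empty string, $\omega_{1\dots n}$ for the $n$-bit prefix of a sequence $\omega$, and $\log$ for the binary logarithm. Let $K$ be prefix complexity, see [6]. The *deficiency* of $\omega$ is
$$d_\omega(n)=n-K(\omega_{1\dots n}).$$
A sequence is Martin-Löf random if and only if its deficiency is bounded from above. Its effective Hausdorff and packing dimensions are the lower and upper limits of $K(\omega_{1\dots n})/n$, see [7, 1].

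A *supermartingale* is a function $F$ from strings to non-negative reals with $F(x0)+F(x1)\le 2F(x)$. It is a *martingale* if equality always holds. It is *lower semicomputable*, or left-c.e., if the pairs $(x,r)$ with rational $r<F(x)$ can be enumerated. It *succeeds* on $\omega$ if it is unbounded on the prefixes of $\omega$.

Let $p$ be a function from strings to bits. We say that $F$ is *$p$-sided* if $F(xb)\ge F(x\bar b)$ for all $x$, where $b=p(x)$ and $\bar b=1-b$. For constant $p$ we obtain the *0-sided* and *1-sided* supermartingales, and these are called *single-sided*. A $p$-sided supermartingale never gains on the bit it does not favour:
$$F(x\bar b)\le F(x)\qquad\text{for } b=p(x). \tag{1}$$
We call $\omega$ *single-sided random* if no lower semicomputable single-sided supermartingale succeeds on it.

**Theorem 1.** *If $\omega$ has effective Hausdorff dimension below 1, then there are a lower semicomputable single-sided martingale $F$ and an $\alpha>0$ such that $F(\omega_{1\dots n})\ge 2^{\alpha n}$ for infinitely many $n$.*

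Hence every single-sided random sequence has effective Hausdorff and packing dimension 1. This answers the questions from [3, 4]. Hausdorff dimension measures the compression of infinitely many prefixes, and for this we have the following sharp bound.

**Theorem 2.**

(a) *Every single-sided random $\omega$ satisfies $d_\omega(n)\le 7\sqrt{n\log\log n}$ for all large $n$.*

(b) *There are $\kappa>0$ and a single-sided random $\omega$ such that $d_\omega(n)\ge\kappa\sqrt{n\log\log n}$ for infinitely many $n$.*

Packing dimension measures the compression of all long prefixes. Here the threshold is slightly lower.

**Theorem 3.** *Let $f:\mathbb N\to\mathbb N$ be computable and non-decreasing. There exists a single-sided random $\omega$ with $d_\omega(n)\ge f(n)$ for all large $n$ if and only if*
$$\sum_n \frac{f(n)^2}{n^2}<\infty .$$
*Moreover, if the series converges, $\omega$ can be chosen so that no lower semicomputable $p$-sided supermartingale succeeds on it, for any total computable $p$.*

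For example, all long prefixes of a single-sided random sequence can be compressible by $\sqrt n/\log n$ bits, but not by $\sqrt{n/\log n}$ bits.

In [3] the favoured bit may even be given by a partial computable function. Our upper bounds also hold for sequences that defeat this larger class, since it contains the single-sided strategies. We do not know whether the lower bounds extend to it, nor do we know the best constant in Theorem 2.

## 3 Single-sided supermartingales

We first prove Theorem 1. The idea is that a set of strings that is closed under changing zeros into ones defines a 1-sided martingale.

*Proof of Theorem 1.* Fix a rational $\delta>0$ such that $K(\omega_{1\dots n})\le(1-\delta)n$ for infinitely many $n$. By symmetry we may assume that infinitely many of these prefixes contain at least $n/2$ ones. Consider all $n$-bit $u$ that contain at least $n/2$ ones and satisfy $K(u)\le(1-\delta)n$. Let $U_n$ consist of the strings obtained from such a $u$ by changing some zeros, possibly none, into ones. The sets $U_n$ are uniformly enumerable.

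Choose $0<r<1/2$ with binary entropy at most $\delta/2$. A string in $U_n$ either has more than $(1/2+r)n$ ones, or lies within Hamming distance $rn$ of some $u$ as above. By Hoeffding's inequality there are at most $2^ne^{-2r^2n}$ strings of the first kind. There are at most $2^{(1-\delta)n}2^{\delta n/2}$ of the second kind. So $|U_n|\le 2\cdot 2^{n-2\alpha n}$ for some rational $\alpha>0$.

Let $F_n(x)$ be the probability that a uniformly random infinite extension of $x$ has its $n$-bit prefix in $U_n$. This is a lower semicomputable martingale. It is 1-sided, because $x0v\in U_n$ implies $x1v\in U_n$. The sum $F=\sum_n2^{\alpha n}F_n$ is finite at $\Lambda$, hence everywhere, and it has the required properties. ∎

For the lower bounds it suffices to defeat two strategies, and only at infinitely many lengths. This follows by standard arguments.

**Lemma 4.**

(a) *From a lower semicomputable $p$-sided supermartingale $F$ with $F(\Lambda)\le1$ one can effectively obtain an $F^*$ with the same properties, which tends to infinity along every sequence on which $F$ succeeds.*

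(b) *There are lower semicomputable supermartingales $A,B\ge1$, with $A$ 0-sided and $B$ 1-sided, such that $\omega$ is single-sided random whenever $\liminf_n (AB)(\omega_{1\dots n})<\infty$.*

*Proof.* (a) Let $F^{(j)}(x)=4^j$ if $F$ exceeds $4^j$ on some prefix of $x$, including $x$ itself, and let $F^{(j)}(x)=F(x)$ otherwise. This function is lower semicomputable. Its values at $x0$ and $x1$ either both equal $F^{(j)}(x)=4^j$, or are the values of $F$ truncated at $4^j$. So it is a $p$-sided supermartingale. Take $F^*=\sum_{j\ge1}2^{-j}F^{(j)}$.

(b) Run any program that enumerates lower bounds for a non-negative function on strings. Let $\ell$ be the finitely supported function given by the bounds seen so far. Define $r$ to be zero on all sufficiently long strings, and elsewhere by
$$r(x)=\max\{\ell(x),\ r(x1),\ \tfrac12(r(x0)+r(x1))\}.$$
Put $F(\Lambda)=r(\Lambda)$, $F(x1)=r(x1)$ and $F(x0)=\max\{r(x0),r(x1)\}$. This is the least 0-sided supermartingale above $\ell$, and it grows with $\ell$. Accept updates as long as $F(\Lambda)\le1$.

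The limits form a uniformly lower semicomputable list $F_1,F_2,\dots$ of 0-sided supermartingales. It contains every lower semicomputable one with initial capital at most 1. Let $A=1+\sum_i2^{-i}F_i^*$, and define $B$ symmetrically. ∎

The remaining theorems follow from two propositions. The first says that a small power of an arbitrary strategy can be shared between two single-sided ones, at a quadratic cost.

**Proposition 5.** *Let $N\ge1$ be a lower semicomputable supermartingale and let $1\ge\varepsilon_1\ge\varepsilon_2\ge\dots\ge0$ be a computable sequence. One can effectively obtain a 0-sided and a 1-sided lower semicomputable supermartingale $F_0$ and $F_1$, with initial capitals at most $N(\Lambda)$, such that for all $x$ of length $n\ge1$*
$$\log\sqrt{F_0(x)F_1(x)}\ \ge\ \varepsilon_n\log N(x)+\sum_{i<n}(\varepsilon_i-\varepsilon_{i+1})\log N(x_{1\dots i})-2\sum_{i\le n}\varepsilon_i^2 .$$

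The second says that this quadratic cost cannot be avoided. It concerns functions on strings of length at most $Ln$. Such a string is called a *node* if its length is a multiple of $L$.

**Proposition 6.** *Let $k\ge1$, $L\ge2$, $n\ge1$ and $R=6\cdot2^L(k+1)(4L+1)$. Assume the following.*

(i) *$E$ is a martingale with positive rational values, and $M_1,\dots,M_k\ge E$ are lower semicomputable supermartingales.*

(ii) *For each node $x$ with $|x|<Ln$, a set $C_x$ containing exactly half of the $L$-bit strings is given. For each $i$, some $c\in C_x$ satisfies $(M_i-2E)(xc)\le(M_i-2E)(x)$.*

*Let $\Psi=\ln(EM_1\cdots M_k)$, and let $t\ge\Psi(\Lambda)$ and $0<\beta\le1$ be rational. Then one can enumerate a list of at most*
$$R\,\beta^{-2}\,2^{Ln-\beta n/R}$$
*strings of length $Ln$ that contains a string $y$ with $\Psi(y)\le t+n\beta^2$. The enumeration is uniform in $k,L,n,t,\beta,E$, the sets $C_x$, and programs that approximate the $M_i$ from below.*

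The main case is $k=L=2$ and $E=1$, with $M_1$ 0-sided and $M_2$ 1-sided. By (1), condition (ii) then holds for $C_x=\{00,11\}$. A non-constant $E$ is only needed for Theorem 2(b).

Below we use that for non-decreasing $f$ the series $\sum_n f(n)^2/n^2$ and $\sum_j f(2^j)^2/2^j$ converge or diverge together.

*Proof that Proposition 5 implies Theorem 2(a) and the "only if" part of Theorem 3.* Let
$$N(x)=1+2^{|x|}\sum\{2^{-K(y)}: y\text{ extends or equals }x\}.$$
This is a lower semicomputable supermartingale with $N(\Lambda)\le2$ and $\log N(\omega_{1\dots n})\ge d_\omega(n)$.

For Theorem 2(a) we use the method of mixtures, familiar from the law of the iterated logarithm [9]. For each $j\ge1$ apply the proposition with the constant sequence $\varepsilon=2^{-j}$. Add the resulting 0-sided strategies with weights $j^{-2}$, and do the same for the 1-sided ones. Both sums are bounded on a single-sided random $\omega$. Hence for all $j$ and $n$,
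$$\varepsilon\,d_\omega(n)-2\varepsilon^2n\le2\log j+O(1).$$
Let $s=\sqrt{(\log\log n)/n}$ and choose $j$ with $s/2<2^{-j}\le s$. For large $n$ we have $j\le\log n$, and we obtain $d_\omega(n)\le(6+o(1))\sqrt{n\log\log n}$.

For Theorem 3, assume that the series diverges and that $d_\omega(n)\ge f(n)$ for large $n$. For $j\ge1$ let
$$v_j=f(2^j)2^{-j/2},\qquad s_j=1+v_1^2+\dots+v_j^2,\qquad u_j=v_j/s_j,$$
and let $s_0=1$. Then $s_j\to\infty$. We have $\sum u_j^2\le\sum(1/s_{j-1}-1/s_j)\le1$. On the other hand $\sum u_jv_j=\infty$, because the terms with $J<j\le J'$ add up to at least $1-s_J/s_{J'}$. Define
$$\varepsilon_i=\sum_{j\ge1,\ 2^j\ge i}u_j2^{-j/2}.$$
This sequence is computable and non-increasing, and $\varepsilon_1\le1$ by the Cauchy–Schwarz inequality. Moreover,
$$\sum_i\varepsilon_i^2=\sum_{j,l}u_ju_l\,2^{-|j-l|/2}\le6\sum_ju_j^2\le6 .$$
On $\omega_{1\dots n}$, the right side in Proposition 5 is therefore at least
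$$\sum_{2^j<n}u_j2^{-j/2}f(2^j)-O(1)=\sum_{2^j<n}u_jv_j-O(1).$$
This tends to infinity, so $F_0$ or $F_1$ succeeds on $\omega$. ∎

In the next two proofs $A$ and $B$ are as in Lemma 4, $\Phi=\ln(AB)\ge0$, and $R$ is the constant for $k=L=2$.

*Proof that Proposition 6 implies the "if" part of Theorem 3.* Let
$$\beta_j=2R\,\bigl(f(2^{j+2})+j^2\bigr)\,2^{-j}.$$
By assumption $\sum_j2^j\beta_j^2<\infty$. Choose $j_0\ge1$ such that $\beta_j\le1$ for $j\ge j_0$. Start with any string of length $2^{j_0}$ and a rational upper bound $t_{j_0}$ for $\Phi$ on it.

Suppose we have constructed $x$ of length $2^j$ with $\Phi(x)\le t_j$. Apply the proposition to $A(x\,\cdot)$ and $B(x\,\cdot)$, with $E=1$, $n=2^{j-1}$, $t=t_j$ and $\beta=\beta_j$. We obtain $y$ of length $2^j$ with
$$\Phi(xy)\le t_{j+1}:=t_j+2^{j-1}\beta_j^2,$$
and we continue with $xy$. The thresholds $t_j$ are bounded, so the limit $\omega$ is single-sided random by Lemma 4.

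The list containing $y$ can be enumerated from $x$, and an index in it takes $2^j-f(2^{j+2})-j^2+O(j)$ bits. If $2^{j+1}\le \ell<2^{j+2}$, we describe $\omega_{1\dots \ell}$ by $\ell$, this index, and the bits outside $y$. For large $\ell$ this gives
$$d_\omega(\ell)\ge f(2^{j+2})+j^2-O(j)\ge f(\ell).\qquad ∎$$

The last statement of Theorem 3 is proven in Appendix B.

*Proof that Proposition 6 implies Theorem 2(b).* For given $j$ let $g=1/\lceil\sqrt j\,\rceil$ and $\gamma=g^2$. We prove the following claim, in which the hidden constants do not depend on $x$ and $j$.

> If $j$ is large, $|x|=2^j$ and $\Phi(x)\le\Phi(\Lambda)+1$, then some $y$ of length $2^j$ satisfies one of:
>
> (I) $\Phi(xy)\le\Phi(x)-\gamma$;
>
> (II) $\Phi(xy)\le\Phi(x)+O(j^{-1/4})$ and $|xy|-K(xy)\ge\Omega\bigl(\sqrt{2^j\log j}\bigr)$.

The claim implies the theorem. We construct $\omega$ in phases $r=1,2,\dots$, starting from $\Lambda$. By concavity of the logarithm, every string has a one-bit extension on which $\Phi$ is not larger. In phase $r$, first use such extensions to reach a length $2^j$ from which on the claim applies and its $O$-term is at most $2^{-r}$. Then apply the claim for $j,j+1,\dots$ until (II) occurs. This must happen, because $\Phi\ge0$ and the values of $\gamma$ have an infinite sum.

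At the end of each phase we have $\Phi\le\Phi(\Lambda)+1$, so $\omega$ is single-sided random. Each phase ends at a length $\ell=2^{j+1}$ with $d_\omega(\ell)\ge\Omega(\sqrt{\ell\log\log\ell})$.

To prove the claim, assume that (I) fails for all $y$. The idea is that almost all capital of $A$ and $B$ is then tied up in a constant, which we can subtract.

Choose multiples $a,b$ of $\gamma$ with
$$A(x)\le a\le(1+\gamma)A(x),\qquad B(x)\le b\le(1+\gamma)B(x).$$
This is possible since $A,B\ge1$. As $\Phi(x)$ is bounded, $a$ and $b$ can be described by $O(\log j)$ bits. All $y$ of length $2^j$ satisfy
$$\frac{A(xy)}a\cdot\frac{B(xy)}b>e^{-\gamma}(1+\gamma)^{-2}>1-3\gamma .$$
So by approximating $A$ and $B$ we can find, for all these $y$, positive rationals $X_y\le A(xy)/a$ and $Y_y\le B(xy)/b$ with $X_yY_y>1-3\gamma$. The averages of $X_y$ and of $Y_y$ are at most 1. Write $z_+=\max\{z,0\}$. Then
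$$(1-X_y)_+^2\le X_y+\frac1{X_y}-2\le X_y+\frac{Y_y}{1-3\gamma}-2 .$$
For $\gamma\le1/12$ the average of the right side is at most $4\gamma$. Hence the average of $(1-X_y)_+$ is at most $2g$, and the same holds for $Y_y$.

Let $E$ be the martingale on strings of length at most $2^j$ whose values at length $2^j$ are
$$E(y)=g+(1-X_y)_++(1-Y_y)_+ .$$
Then $E\ge g$ and $E(\Lambda)\le5g$. Define
$$M_1(y)=\frac{A(xy)}a-1+2E(y),\qquad M_2(y)=\frac{B(xy)}b-1+2E(y).$$
The functions $M_i-E$ satisfy the supermartingale inequality and are non-negative at length $2^j$, hence everywhere. This gives (i). Condition (ii) holds with the sets $\{00,11\}$ by (1). Also $M_i(\Lambda)\le10g$, so $(EM_1M_2)(\Lambda)\le500g^3$.

Apply the proposition with $n=2^{j-1}$, an integer $t$ with $500g^3\le e^t\le1500g^3$, and a power of two $\beta$ with
$$\tfrac18\ln(1/g)\le n\beta^2\le\tfrac12\ln(1/g).$$
The list contains a $y$ with $(EM_1M_2)(y)\le1500g^{5/2}$. All three factors are at least $g$, so $M_i(y)\le1500\sqrt g$. Therefore
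$$A(xy)\le a\,(1+M_1(y))\le(1+\gamma)(1+1500\sqrt g)\,A(x),$$
and similarly for $B$. This is the first part of (II).

The list can be enumerated from $x$ and $O(j)$ further bits. So $|xy|-K(xy)\ge\beta n/R-O(j)$. Since $\beta n\ge\sqrt{2^j(\ln j)/32}$, the second part of (II) follows. ∎

## 4 Proof of the lower bound

It remains to prove Proposition 6. We first explain the idea by a game on two-bit strings in the style of [5].

Bob increases a 0-sided supermartingale $A$ and a 1-sided supermartingale $B$. Alice lists strings, and on each listed string Bob must raise the product $AB$ to 1. She wants a short list, and he wants a small product at the root.

Alice lists $00$ and $11$, and waits. Suppose Bob answers with $(A,B)=(e^s,e^{-s})$ at $00$ and with $(e^{-s},e^s)$ at $11$. By (1), the product at the root is at least $A(11)B(00)=e^{-2s}$. If $s$ is small, Alice stops. She has saved a full bit, and Bob has gained only an amount of order $s$. Otherwise she also lists $01$ and $10$. Bob cannot take back his unequal values, and the product at the root will be at least $\cosh s$. Now he loses an amount of order $s^2$.

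If the game is repeated and Alice stops in a fraction $\rho$ of the rounds, we expect Bob to gain about $\rho s-s^2=O(\rho^2)$ per round while she saves $\rho$ bits. This suggests the square root. But Bob may play differently in different subtrees, so Alice cannot fix her stopping rule in advance. In the proof she charges him for each listed string, and compares the spread of his values with the surplus he has reached.

*Proof of Proposition 6.* Put $m=2^L$ and $Q=(k+1)(4L+1)$, so that $R=6Qm$. Let $\theta=1+\beta/R\le4/3$ and $M_0=E$. The *height* of a node $x$ is $n-|x|/L$, and its *children* are the nodes $xc$ with $|c|=L$. For height $h$ we use the threshold and the price
$$t_h=t+(n-h)\frac{\beta^2}2,\qquad w_h=\frac{\beta^2}2\Bigl(\frac\theta m\Bigr)^h .$$
The *spread* of a finite family of reals is its maximum minus its minimum.

**The algorithm.** We define a recursive procedure Play$(x)$ for nodes $x$. Let $h$ be the height of $x$. The procedure lists a set $S_x$ of extensions of $x$ of length $Ln$, and then tries to *close* $x$. This means that it puts $a_0(x)=\ln E(x)$ and searches for rationals $a_i(x)<\ln M_i(x)$, for $i=1,\dots,k$, such that
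$$z(x):=\sum_{i=0}^ka_i(x)-t_h\ >\ w_h|S_x| . \tag{2}$$
If they are found, the procedure returns them. Because the $M_i$ are lower semicomputable, the search ends if and only if
$$\Psi(x)>t_h+w_h|S_x| . \tag{3}$$

If $h=0$, the procedure lists $x$ and tries to close it.

If $h>0$, it calls Play$(xc)$ for all $c\in C_x$, one after another. Suppose all these calls return. Let $\zeta>0$ be the average of $z(xc)$ over $c\in C_x$. Let $D'$ be the largest of the following $k+1$ numbers:

- the spread of $\ln E(xc)$ over all $m$ children;
- for each $i\ge1$, the spread of $a_i(xc)$ over $c\in C_x$.

The reals $\zeta$ and $D'$ are computable. At least one of the two strict inequalities below is true, and the procedure follows the first one that it verifies.

1. If $4QD'<\zeta$, it tries to close $x$ at once.
2. If $5QD'>\zeta$, it calls Play$(xc)$ for the remaining $c$, one after another, and then tries to close $x$.

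The list in the proposition is the one produced by Play$(\Lambda)$.

**At positive height, every attempt to close a node succeeds.** We verify (3) in both cases.

*Case 1.* Fix $i\ge1$ and let $c\in C_x$ be as in (ii). Since $E(x)$ is the average of $E$ over the children, we have $E(x)\ge e^{-D'}E(xc)\ge(1-D')E(xc)$. Using (ii) and $E\le M_i$,
$$M_i(x)\ge M_i(xc)-2\bigl(E(xc)-E(x)\bigr)\ge(1-2D')\,M_i(xc).$$
If $D'\le1/4$, then $1-2D'\ge e^{-4D'}$. If $D'>1/4$, we use instead $M_i(x)\ge2^{-L}M_i(xc)$. In both situations
$$\ln M_i(x)\ge a_i(xc)-4LD' .$$
So $\ln M_i(x)$ is at least the average of $a_i(xc')$ over $c'\in C_x$, minus $(4L+1)D'$. The same holds for $i=0$, because $E(x)$ is at least the minimum of $E$ over the children. Summing over $i$ gives
$$\Psi(x)\ge t_{h-1}+\zeta-QD'>t_h+\tfrac34\zeta .$$
Only $m/2$ children were called, so (2) for these children gives
$$w_h|S_x|=\frac\theta m\sum_{c\in C_x}w_{h-1}|S_{xc}|<\frac\theta2\,\zeta\le\tfrac34\zeta .$$
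Together these imply (3).

*Case 2.* Let $\bar z$ be the average of $z(xc)$ over all children. By (2) we have $w_h|S_x|<\theta\bar z$. Let $D\ge D'$ be the largest spread of $a_i(xc)$ over all children, for $i=0,\dots,k$. Each $z(xc)$ is at most $\zeta+(k+1)D$, and $\zeta<5QD$. Hence
$$\bar z\le6QD . \tag{4}$$

The value $M_i(x)$ is at least the average of $e^{a_i(xc)}$ over all children. By the inequality of arithmetic and geometric means, $\ln M_i(x)$ is at least the average of $a_i(xc)$.

For an index $i$ with spread $D$ we get more. Before applying the inequality, replace the largest and the smallest term by two copies of their arithmetic mean. This mean is $\cosh(D/2)$ times their geometric mean, so we gain an additional term $\frac2m\ln\cosh(D/2)$. Summing over $i$,
$$\Psi(x)\ge t_{h-1}+\bar z+\frac2m\ln\cosh(D/2). \tag{5}$$

For all real $u$ we have $\ln\cosh u\ge\beta u-\beta^2$. Indeed, for $\beta<1$ write
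$$\cosh u=\frac{1+\beta}2\cdot\frac{e^u}{1+\beta}+\frac{1-\beta}2\cdot\frac{e^{-u}}{1-\beta},$$
and use concavity of the logarithm together with $\ln(1\pm\beta)\le\pm\beta$. The case $\beta=1$ follows by continuity. With $m\ge4$ and (4) we obtain
$$\frac2m\ln\cosh(D/2)\ge\frac{\beta D}m-\frac{\beta^2}2\ge(\theta-1)\bar z-\frac{\beta^2}2 .$$
Since $t_{h-1}-\beta^2/2=t_h$, inequality (5) gives $\Psi(x)\ge t_h+\theta\bar z$, and (3) follows.

**The list contains a good string.** The root cannot be closed, because $\Psi(\Lambda)\le t=t_n$. So the algorithm searches forever at some node $y$, and by the above $y$ has height 0. This string is on the list, and (3) fails for it. Thus
$$\Psi(y)\le t_0+w_0=t+(n+1)\frac{\beta^2}2\le t+n\beta^2 .$$

**The list is short.** Every other listed string belongs to $S_x$ for a closed node $x$ whose parent is a prefix of $y$. For each $s=1,\dots,n$ there are at most $m$ such nodes of height $h=n-s$. A supermartingale at most doubles with each bit, so for these nodes (3) gives
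$$w_h|S_x|<\Psi(x)-t_h\le\Psi(x)-\Psi(\Lambda)\le(k+1)Ls\le Qs .$$
We have $\theta/m\le1/3$ and $\sum_s s3^{-s}=3/4$. So the size of the list is at most
$$1+\frac{2Qm}{\beta^2}\Bigl(\frac m\theta\Bigr)^n\sum_{s\ge1}s\Bigl(\frac\theta m\Bigr)^s\le\frac R{\beta^2}\Bigl(\frac m\theta\Bigr)^n .$$
Finally $\theta=1+\beta/R\ge2^{\beta/R}$, which gives the stated bound. ∎

## A Proof of the upper bound: Proposition 5

In the upper bound of [5], both players receive a perturbed square root of the given semimeasure. We use a small power instead. Such a power changes slowly, so a small fixed bet on 1 cancels anything it could gain on 0.

*Proof.* Let $H(\Lambda)=N(\Lambda)^{\varepsilon_1}$, and for $|x|=n\ge1$ let
$$H(x)=N(x)^{\varepsilon_n}\prod_{i=1}^{n-1}N(x_{1\dots i})^{\varepsilon_i-\varepsilon_{i+1}} .$$
All exponents are computable and non-negative, so $H$ is lower semicomputable. The same is true for
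$$G(x)=H(x)\prod_{i=1}^{|x|}2^{\varepsilon_i(2x_i-1)-2\varepsilon_i^2}.$$

Fix $x$. Write $\varepsilon=\varepsilon_{|x|+1}$ and $r_b=N(xb)/N(x)$, so that $r_0+r_1\le2$. Then $H(xb)/H(x)=r_b^{\varepsilon}$, and hence
$$\frac{G(x0)}{G(x)}=2^{-2\varepsilon^2}(r_0/2)^\varepsilon,\qquad\frac{G(x1)}{G(x)}=2^{-2\varepsilon^2}(2r_1)^\varepsilon .$$
In particular, $G(x0)\le G(x)$.

Let $v=r_1-1\in[-1,1]$ and $u=\varepsilon\ln2$. By concavity, $r_1^\varepsilon\le1+\varepsilon v$ and $r_0^\varepsilon\le(1-v)^\varepsilon\le1-\varepsilon v$. Therefore
$$\frac{(r_0/2)^\varepsilon+(2r_1)^\varepsilon}2\le\cosh u+\varepsilon v\sinh u\le(1+\varepsilon u)\cosh u\le e^{\varepsilon u+u^2/2}\le2^{2\varepsilon^2}.$$
So $G$ is a supermartingale.

Define $F_1(\Lambda)=G(\Lambda)$, $F_1(x0)=G(x0)$ and $F_1(x1)=\max\{G(x0),G(x1)\}$. This function is lower semicomputable, 1-sided and at least $G$. It is a supermartingale, because
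$$F_1(x0)+F_1(x1)=\max\{2G(x0),\ G(x0)+G(x1)\}\le2G(x)\le2F_1(x).$$

Define $F_0$ in the same way, with the roles of the bits exchanged. In the product the factors $2^{\pm\varepsilon_i(2x_i-1)}$ cancel, so
$$F_0(x)F_1(x)\ge H(x)^2\,2^{-4\sum_{i\le|x|}\varepsilon_i^2}.$$
This is the required inequality. ∎

## B Computable choice of the favoured bit

We prove the last statement of Theorem 3. The strategies are added one at a time.

*Proof.* Consider all lower semicomputable supermartingales $F$ with $F(\Lambda)\le1$ that are $p$-sided for some total computable $p$. Let $F_1,F_2,\dots$ be a list of the corresponding $F^*$ from Lemma 4(a), where $F_i$ is $p_i$-sided. The list need not be effective. It suffices to keep each $F_i$ bounded on infinitely many prefixes of $\omega$.

For $k\ge1$ let $L_k=2^k$, and let $R_k$ be the constant of Proposition 6 for $k$ and $L_k$. Given $x$ and $i\le k$, let $c_i(x)$ be the $L_k$-bit string obtained by starting at $x$ and always appending the bit that $p_i$ does not favour. By (1), $F_i(xc_i(x))\le F_i(x)$. Complete $c_1(x),\dots,c_k(x)$ to a set $C_x$ of $2^{L_k-1}$ strings by adding the lexicographically first others. Put
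$$\beta_{k,j}=R_kL_k\bigl(f(2^{j+2})+j^2\bigr)2^{-j}.$$

Choose $j_1<j_2<\cdots$ with $j_k\ge k$, so large that:

- $\sum_{j\ge j_k}2^j\beta_{k,j}^2\le2^{-k}$;
- $\log R_k\le j_k$;
- self-delimiting programs for $F_1,\dots,F_k$ and $p_1,\dots,p_k$ have total length at most $j_k$.

Let $M_i=1+2^{-i-2^{j_i}}F_i$. On all strings of length $2^{j_i}$ we have $\ln M_i\le2^{-i}$.

Start with any string of length $2^{j_1}$ and the threshold $t=1/2$. For $j_k\le j<j_{k+1}$, suppose the current string $x$ has length $2^j$ and $\ln(M_1\cdots M_k)(x)\le t$. Apply Proposition 6 to the extensions of $x$, with $E=1$, $L=L_k$, $n=2^j/L_k$ and $\beta=\beta_{k,j}$. Append the string $y$ that it provides, and increase $t$ by $n\beta^2$. On reaching length $2^{j_{k+1}}$, increase $t$ by a further $2^{-k-1}$ to account for the new factor $M_{k+1}$.

The threshold never exceeds 2, and all factors are at least 1. So $M_i\le e^2$ on all prefixes of $\omega$ of length $2^j$ with $j\ge j_i$, and each $F_i$ is bounded on these prefixes.

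The list used in step $j$ can be enumerated from the preceding bits of $\omega$, the programs above, and the numbers $j_1,\dots,j_k$. Apart from the preceding bits, this takes $O(j\log j)$ bits. An index in the list takes $2^j-f(2^{j+2})-j^2+O(j)$ bits. Hence for large $\ell$ with $2^{j+1}\le\ell<2^{j+2}$,
$$d_\omega(\ell)\ge f(2^{j+2})+j^2-O(j\log j)\ge f(\ell).\qquad ∎$$
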